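\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{The Rainbow Connection of Graphs with Given Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\rule{2mm}{2mm}}
\newenvironment{proof}{\par\noindent{\bf Proof.}\,}{ $\qed$\par\medskip}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\maketitle

\begin{abstract}
The {\em rainbow connection} $rc(G)$ of a connected graph $G$ is the least number of colors in an edge coloring in which every two vertices are joined by a path with no repeated color. We prove that $rc(G)\le 3n/(\delta+1)-1$ whenever $G$ has $n$ vertices and minimum degree $\delta$, and that such a coloring can be found in polynomial time. This improves the bound $3n/(\delta+1)+3$ of Chandran, Das, Rajendraprasad and Varma and answers a question of Schiermeyer. When $\delta$ exceeds an absolute constant, we determine the largest possible rainbow connection exactly for every $n\ge 2\delta+2$: it equals the largest possible diameter. In particular, for $\epsilon<1/2$ the optimal bound for large graphs with minimum degree at least $\epsilon n$ is $3\lceil 1/\epsilon\rceil-4$. We also disprove a conjecture on the rainbow diameter of such graphs.
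\end{abstract}

\section{Introduction}

A connected graph with large minimum degree has short paths between all of its vertices. It is natural to ask whether this remains true when the paths must also respect a coloring. A path in an edge-colored graph is {\em rainbow} if no color appears on it twice, and two vertices are {\em rainbow connected} if such a path joins them. Chartrand et al.\ \cite{CJMZ} defined the {\em rainbow connection} $rc(G)$ of a connected graph $G$ as the least number of colors with which all pairs can be made rainbow connected. It lies between the diameter of $G$ and $n-1$, where $n$ is the number of vertices.

Caro et al.\ \cite{CLRTY} began the study of $rc(G)$ in terms of the minimum degree $\delta$, proving a bound of order $n\log\delta/\delta$. Chakraborty, Fischer, Matsliah and Yuster \cite{CFMY} used the Regularity Lemma to show that $\delta\ge\epsilon n$ implies $rc(G)\le C(\epsilon)$, and asked for the true value of $C(\epsilon)$. Krivelevich and Yuster \cite{KY} proved that $rc(G)<20n/\delta$. Schiermeyer \cite{Sch} asked whether $rc(G)\le 3n/(\delta+1)$ always holds, and proved this for $\delta=3$ (see also \cite{LS}). The best general bound that we know of is $rc(G)\le 3n/(\delta+1)+3$, due to Chandran, Das, Rajendraprasad and Varma \cite{CDRV}. For comparison, Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} showed that the diameter is at most $3n/(\delta+1)-1$ when $\delta\ge2$.

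Our first result is that their bound on the diameter also holds for the rainbow connection. It answers Schiermeyer's question for every $\delta$.

\begin{theorem}\label{thm:all}
If $G$ is a connected graph with $n$ vertices and minimum degree at least $\delta\ge 1$, then
$$rc(G)\le \frac{3n}{\delta+1}-1 .$$
A corresponding coloring can be found in deterministic polynomial time.
\end{theorem}

As in \cite{KY} and \cite{CDRV}, the proof grows a connected set that is within distance two of every vertex, and then extends a coloring of this set. We choose the set by a potential function, which lets us shrink it afterwards and extend the coloring with four new colors instead of the six used in \cite{CDRV}.

Write $n=q(\delta+1)+r$ with $0\le r\le\delta$. For $q,\delta\ge2$, a standard example has diameter $3(q-1)+\min\{r,2\}$. So in this range Theorem \ref{thm:all} is within $2$ of the truth, and it is exact when $2\le r<(\delta+1)/3$. Our main result closes the remaining gap for all large $\delta$, with no upper limit on $n$.

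\begin{theorem}\label{thm:exact}
There is an absolute constant $\delta_0$ with the following property. Let $\delta\ge\delta_0$ and $n=q(\delta+1)+r$, where $q\ge2$ and $0\le r\le\delta$. Then the maximum of $rc(G)$ over all connected graphs with $n$ vertices and minimum degree at least $\delta$ is exactly
$$3(q-1)+\min\{r,2\}.$$
This is also the maximum diameter of these graphs.
\end{theorem}

If $\epsilon<1/2$, $\delta=\lceil\epsilon n\rceil$ and $n$ is large, then $q=\lceil1/\epsilon\rceil-1\ge2$ and $r\ge2$. We thus obtain the optimal constant in the main theorem of \cite{CFMY} for large graphs.

\begin{corollary}
Let $0<\epsilon<1/2$ and let $n$ be sufficiently large. Every connected $n$-vertex graph with minimum degree at least $\epsilon n$ has $rc(G)\le 3\lceil 1/\epsilon\rceil-4$, and equality is attained.
\end{corollary}

For example, for $\epsilon=1/3$ the answer is $5$, whereas \cite{CDRV} gives $11$.

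We prove Theorem \ref{thm:all} in Section \ref{sec:all} and Theorem \ref{thm:exact} in Section \ref{sec:exact}. Section \ref{sec:concl} lists what remains open and gives a counterexample to the conjecture of \cite{CFMY} on the rainbow diameter.

\section{The general upper bound}\label{sec:all}

Throughout the paper, $G=(V,E)$ is a connected graph with $n$ vertices and minimum degree at least $\delta$, and $d=\delta+1$. We write $N(v)$ for the set of neighbors of $v$, and $N[X]$ for the set of vertices within distance one of $X$. Thus $|N[v]|\ge d$ for every $v$. A walk with distinct colors contains a rainbow path between its ends, so it is enough to find such walks.

For a connected set of vertices $D$, put $L=N[D]\setminus D$ and $R=V\setminus N[D]$. Following \cite{CDRV}, an edge between $L$ and $D$ is called a {\em leg}. We call $D$ {\em balanced} if every vertex of $R$ has more than $d/3$ neighbors in $L$, and every vertex of $L$ has fewer than $d/3$ neighbors in $R$. Lemma \ref{lem:set} finds a small set $D$ that is balanced or has small $R$, and Lemma \ref{lem:ext} colors $G$ in both cases.

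\subsection{A small connected set}

\begin{lemma}\label{lem:set}
Let $k>3n/d-5$ be a positive integer. There is a connected set $D$ with $|D|\le k$ that is balanced or satisfies $|R|\le n-(k+2)d/3$. Also, if $G$ has maximum degree $\Delta$, then there is a balanced set of size at most $3(n-\Delta-1)/d+1$.
\end{lemma}
\begin{proof}
Let $\phi(X)=3|N[X]|/d-|X|$. Start with a connected set of at most three vertices that maximizes $\phi$. As long as possible, add one, two or three vertices so that the set stays connected and $\phi$ does not decrease. Let $D_0$ be the final set, with associated sets $L$ and $R$.

No vertex has distance three from $D_0$, since adding it together with a shortest path would enlarge $N[D_0]$ by at least $d$. A vertex of $L$ cannot be added, so it has fewer than $d/3$ neighbors in $R$. A vertex $w\in R$ cannot be added together with a neighbor in $L$. Hence $|N[w]\cap R|<2d/3$, and $w$ has more than $d/3$ neighbors in $L$. So $D_0$ is balanced. Moreover, $|D_0|\le 3n/d-\phi(D_0)$ and $\phi(D_0)\ge 3(\Delta+1)/d-1\ge2$. This proves the second assertion and shows that $|D_0|\le k+2$.

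If $|D_0|\le k$ we are done, so let $j=|D_0|-k\in\{1,2\}$. There are a set $J\subset D_0$ of size $j$ and a vertex $x\in D=D_0\setminus J$ such that both $D$ and $J\cup\{x\}$ are connected. Indeed, at the end of a longest path in a spanning tree of $G[D_0]$ we may take a leaf if $j=1$. If $j=2$ we may take a leaf and its neighbor of degree two, or two leaves with a common neighbor. Since $\phi(J\cup\{x\})\le\phi(D_0)$,
$$|N[D_0]\setminus N[D]|\le |N[J\cup\{x\}]|-|N[x]|\le(\phi(D_0)+j+1)d/3-d .$$
As $|N[D_0]|=(\phi(D_0)+k+j)d/3$, it follows that $|N[D]|\ge(k+2)d/3$.
\end{proof}

\subsection{Extending a coloring with four colors}

\begin{lemma}\label{lem:ext}
Let $\delta\ge3$. If $D$ is a connected set that is balanced or satisfies $|R|\le\delta$, then $rc(G)\le|D|+3$.
\end{lemma}
\begin{proof}
For $w\in R$ let $P(w)=N(w)\cap L$. Let $R_1$ consist of those $w$ with $|P(w)|=1$, let $R_2$ consist of those with $|P(w)|\ge2$, and let $L_2=\bigcup_{w\in R_2}P(w)$. Given a partition of $L_2$ into classes $1$ and $2$, call $w\in R_2$ {\em mixed} if $P(w)$ meets both classes. Let $M_c$ be the set of $w\in R_2$ with $P(w)$ contained in class $c$. We first arrange the following.
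\begin{enumerate}
\item[(i)] $R=R_1\cup R_2$, $|R_1|\le\delta$, and each vertex of $R_1$ is adjacent to all other vertices of $R$.
\item[(ii)] Every vertex of $L_2$ has a mixed neighbor.
\item[(iii)] For $c=1,2$, at least $|M_c|$ mixed vertices are adjacent to all of $M_c$.
\end{enumerate}

Suppose that $D$ is balanced. Then $R=R_2$, and by double counting every nonempty $R'\subseteq R$ has more than $|R'|$ neighbors in $L$. By a theorem of Lov\'asz \cite{Lo70} all of $R$ can be made mixed, which gives (i)--(iii). For completeness we include the argument. Use Hall's theorem to choose distinct representatives $z(w)\in P(w)$, and put the other vertices of $L_2$ in class $1$. While the set $R'$ of those $w$ with $z(w)$ unassigned is nonempty, some $w\in R'$ has an assigned neighbor. Put $z(w)$ in the class opposite to that neighbor.

Suppose instead that $|R|\le\delta$. If $w\in R$ is nonadjacent to $\nu(w)$ other vertices of $R$, then $|P(w)|\ge\nu(w)+1$. This gives (i). Choose the partition so that moving a single vertex cannot increase the number of mixed vertices. Moving a vertex $z$ out of class $c$ would make all its neighbors in $M_c$ mixed. Hence at least that many mixed vertices have $z$ as their only neighbor in class $c$. This gives (ii). Summing over $z$, the number of mixed vertices is at least
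$$\sum_{w\in M_c}|P(w)|\ge|M_c|+\sum_{w\in M_c}\nu(w),$$
which gives (iii).

Using a spanning forest of $G[L]$ grown from $L_2$, extend the partition to $L$ so that every vertex of $L\setminus L_2$ with a neighbor in $L$ has one in the opposite class. Give a spanning tree of $G[D]$ its own $|D|-1$ distinct colors, and use four more colors $1,2,3,4$ as follows.
\begin{itemize}
\item The legs at a vertex of class $c$ get color $c$. The exception is a vertex of $L\setminus L_2$ with no neighbor in $L$ and at least two legs, whose legs get both colors $1$ and $2$.
\item Edges from class $c$ to $R_2$ get color $c+2$. Edges from $L$ to $R_1$ get color $3$, and edges inside $L$ get color $4$.
\item By (iii), choose distinct mixed vertices $w^+$ for $w\in M_c$, each adjacent to all of $M_c$. The edge $ww^+$ gets color $c+2$. All remaining edges get color $1$.
\end{itemize}

A {\em route} is a rainbow path to $D$ using only the colors $1,2,3,4$. Every vertex has a route, which is trivial for vertices of $D$. Two vertices that have routes with no common color are rainbow connected through the tree. It remains to check the pairs outside $D$. Write $c'=3-c$.

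{\em Two vertices of $L$.} If their classes differ, use their legs. If both are in class $c$, it suffices that one of them has a route avoiding $c$. A vertex of $L_2$ has a route colored $c+2,c'+2,c'$, by (ii). A vertex of $L\setminus L_2$ has a route colored $4,c'$ or just $c'$, unless it has only one leg and no neighbor in $L$. In that case it has at least $\delta-1$ neighbors in $R_1$. Since $2(\delta-1)>|R_1|$, there is at most one such vertex.

{\em A vertex $w\in R_2$ and a vertex of class $c$.} Here $w$ has a route avoiding $c$. It is colored $c'+2,c'$ if $w\notin M_c$. Otherwise it passes through $w^+$ and is colored $c+2,c'+2,c'$.

{\em A vertex $w\in R_1$ and a vertex $z\in L$.} If $z$ has a neighbor in $R$, then (i) gives a rainbow path of length at most two. Otherwise, for each $c$ the vertex $z$ has a route with colors in $\{c,4\}$, while $w$ has a route colored $3,1$ or $3,2$.

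{\em Two vertices $w,w'\in R$.} If one is in $R_1$, they are adjacent. If both are in $M_c$, the path $ww^+w'$ is rainbow. Otherwise one has a route colored $3,1$ and the other has a route colored $4,2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

For $\delta\le2$ the theorem follows from $rc(G)\le n-1$, so let $\delta\ge3$. If $n\ge5d/3$, apply Lemma \ref{lem:set} with $k=\lfloor 3n/d\rfloor-4$. Then $n-(k+2)d/3<d$, so Lemma \ref{lem:ext} gives $rc(G)\le k+3\le 3n/d-1$.

For smaller $n$ we color at random, as in \cite{CLRTY} and \cite{CFMY}. Let $j=n-d$, which we may assume is positive. There are at most $nj/2$ nonadjacent pairs, and each has at least $d-j$ common neighbors. If $n<4d/3$ we may use two colors. Since $d\ge3j+1$, the expected number of pairs that are not rainbow connected is at most
$$\tfrac12(d+j)j\,2^{-(d-j)}\le j(4j+1)\,2^{-2j-2}<1.$$

If $4d/3\le n<5d/3$ we may use three colors. Fix a nonadjacent pair $u,v$ and condition on the colors of the edges at $v$. Each common neighbor gives a rainbow path with probability $2/3$. Each other neighbor $z$ of $u$ lies on a path $uzz'v$, which is rainbow with probability $2/9$. With one path fixed for each neighbor of $u$, these events are independent. Since $2d\ge3j+1$, the expected number of failing pairs is at most
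$$\tfrac12(d+j)j\,3^{-(d-j)}(7/9)^{j-1}\le\tfrac14 j(5j+1)\,3^{-(j+1)/2}(7/9)^{j-1}.$$
The right side is $1/2$ for $j=1$, is less than $0.83$ for $j=2$, and decreases from there on.

The proofs of both lemmas are polynomial time algorithms. The two random colorings can be derandomized by conditional expectations \cite{AS}: the paths chosen for a pair can share only their last edges, so the conditional probability that all of them fail is easy to compute. \qed

\section{The exact bound}\label{sec:exact}

The plan is to give distinct colors to a small tree and to color the other edges at random. This works unless $G$ resembles a chain of almost disjoint neighborhoods. In that case we color $G$ again, paying special attention to the two ends of the chain.

Assume that $n\ge2d$ and that $d$ is large. Asymptotic notation refers to $d\to\infty$, and all implied constants are absolute. Define the integers $t\ge2$, $e\in\{0,1,2\}$ and $K$ by
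$$(t-1)d+2\le n\le td+1,\qquad e=\max\{0,n-td+1\},\qquad K=3t-4+e .$$
Then $n\le td-1+e$, and $K=3(q-1)+\min\{r,2\}$. We use the colors $1,\ldots,K$. If $\Delta\ge3d$, then Lemma \ref{lem:set} gives a balanced set of size at most $3t-8$, and $rc(G)<K$ by Lemma \ref{lem:ext}. {\em We therefore assume that $\Delta<3d$.} Put
$$\tau=d^{1/5},\qquad m(u,X)=|N[u]\cap N[X]|,$$
where $X$ is a vertex, a set of vertices, or a subgraph.

\subsection{Random colorings}

We use the Local Lemma \cite{AS}: if each bad event has probability at most $p$ and is mutually independent of all but at most $s\ge1$ others, where $4ps\le1$, then all of them can be avoided. Each of our bad events has probability $\exp(-\Omega(\tau))$ and is determined by the random colors within bounded distance of some vertex. There are $d^{O(1)}$ events for each vertex. As $\Delta<3d$, we can take $s=d^{O(1)}$, so the lemma applies for every $n$.

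Suppose that some edges are precolored. We say that $u$ {\em reaches} $X$ if $u\in X$, or if there are at least $\tau/2$ edge-disjoint paths of length at most two from $u$ to $X$ that contain no precolored edge.

\begin{lemma}\label{lem:rand}
Let $\mathcal P$ be a nonempty set of $O(1)$ colors and let $\mathcal X$ be a family of $O(1)$ sets of vertices. The precoloring can be completed so that the following holds. If $X$ is a single vertex or a member of $\mathcal X$, and $u$ reaches $X$, then for any two colors of $\mathcal P$ there is a rainbow path from $u$ to $X$ that uses no other color.
\end{lemma}
\begin{proof}
Color the remaining edges independently and uniformly from $\mathcal P$. Each requirement fails with probability at most $(1-|\mathcal P|^{-2})^{\tau/2}$, and the Local Lemma applies.
\end{proof}

If $u\notin X$, each $z\in N(u)\cap N[X]$ gives a path from $u$ to $X$: the edge $uz$ if $z\in X$, and a path $uzx$ with $x\in X$ otherwise. These paths are edge-disjoint, which shows the following.

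\begin{obs}\label{obs:reach}
Suppose that every vertex lies on $O(1)$ precolored edges, and that only $O(1)$ neighbors of $u$ outside $X$ are joined to $X$ by a precolored edge. If $m(u,X)\ge\tau$, then $u$ reaches $X$. \qed
\end{obs}

For $t\ge3$ we have $K\ge5$. A {\em window} is then a precolored tree with at most $K-4$ edges, all of distinct colors. Given a list of $O(1)$ windows, we apply Lemma \ref{lem:rand} with their vertex sets in $\mathcal X$, and with $\mathcal P$ containing four colors missing from each of them. Two vertices that reach subsets of the same window, these subsets being single vertices or members of $\mathcal X$, are then rainbow connected: each uses two of the four colors to get there. Every single vertex also serves as a window, with any four colors of $\mathcal P$.

\subsection{Proof of Theorem \ref{thm:exact}}

Let $t\ge3$. A {\em spread set} of a path is a set of $t-2$ inner vertices in which consecutive members are three apart along the path. Any $3t-8$ consecutive inner vertices contain a spread set. Given vertices $u$ and $v$, call a set $S$ {\em $\beta$-good} if
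$$|N[S]|\ge(t-2)d-\beta,\qquad m(u,S)\le\beta,\qquad m(v,S)\le\beta .$$

\begin{definition}
A {\em chain} consists of two vertices $u,v$, a path $Q=y_0\cdots y_\ell$ with $K-3\le\ell\le3t-5$, and a number $\gamma\in[\tau^2,\tau^4]$, such that:
\begin{enumerate}
\item[(C1)] $m(u,y_0)\ge\gamma$ and $m(v,y_\ell)\ge\gamma$;
\item[(C2)] no vertex $w$ has both $m(u,w)\ge\tau$ and $m(v,w)\ge\tau$;
\item[(C3)] every spread set of $Q$ is $10^{-8}\gamma$-good.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:nochain}
If $t\ge3$, then $rc(G)\le K$ or $G$ has a chain.
\end{lemma}

\begin{lemma}\label{lem:chain}
If $t\ge3$ and $G$ has a chain, then $rc(G)\le K$.
\end{lemma}

\begin{lemma}\label{lem:two}
If $t=2$, then $rc(G)\le K$.
\end{lemma}

These lemmas, proved in the next three subsections, give the upper bound. For the lower bound we use the usual construction (compare \cite{EPPT}), which works for all $\delta\ge2$. Take a row of cliques, each completely joined to the next. Their sizes are $\delta,1$, followed by $q-2$ copies of $1,\delta-1,1$, followed by $1,\delta$. This graph has $qd$ vertices, minimum degree $\delta$ and diameter $3q-3$. Add a clique of size one at one end if $r=1$, and at both ends if $r\ge2$. Put any remaining vertices into one of the cliques. The diameter is now $K$. Since the diameter never exceeds the rainbow connection, both maxima equal $K$. \qed

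\subsection{Proof of Lemma \ref{lem:nochain}}

Apply Lemma \ref{lem:set} with $k=3t-4$. The set $D$ is balanced or has $|R|\le2d/3+1$. In either case
\begin{equation}\label{eq:rich}
m(w,D)\ge d/4\quad\mbox{for every vertex } w.
\end{equation}
Let $T$ be a spanning tree of $G[D]$. It has at most $3t-5\le K-1$ edges, and we precolor them with distinct colors.

Suppose that $T$ has at least five leaves, and fix five of them. Deleting any three of these gives a window. Split $D$ into six parts, namely the five leaves and the rest, and put the parts in $\mathcal X$. Any two parts lie in a common window. For $w\notin D$, the paths described before Observation \ref{obs:reach} contain no edge of $T$, so by (\ref{eq:rich}) every vertex reaches some part. Hence $rc(G)\le K$. From now on $T$ has at most four leaves.

\medskip\noindent{\bf The precoloring.}
As the {\em windows of $T$} we take its subtrees with $\min\{K-4,|E(T)|\}$ edges. Each arises from at most three successive deletions of a leaf, so there are $O(1)$ of them. Call a path {\em long} if it has at least $K-3$ edges. Every path of $T$ that is not long lies in a window of $T$.

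We form a list $\mathcal Q$ of long rainbow paths, starting with the $O(1)$ long paths of $T$, and process each member $Q$ once. A {\em shortcut} of $Q$ is a path of one or two edges, not yet precolored, that meets $Q$ exactly in its ends and is shorter than the segment of $Q$ between them. If $Q$ has a shortcut, we choose one and precolor it with distinct colors from that segment. Replacing the segment by the shortcut gives a shorter rainbow path $Q'$. If $Q'$ is long, we add all its long subpaths, including $Q'$, to $\mathcal Q$. Otherwise we declare $Q'$ a window.

All lengths in $\mathcal Q$ lie between $K-3$ and $K-1$, and each path creates at most three new ones, all shorter than itself. So the process ends with $|\mathcal Q|=O(1)$, and $\mathcal Q$ is closed under taking long subpaths. For each $Q\in\mathcal Q$, we also declare its first $K-4$ edges and its last $K-4$ edges to be windows.

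The precolored graph consists of a tree with at most four leaves and $O(1)$ further edges. Only $O(1)$ precolored edges leave any window, so Observation \ref{obs:reach} applies to all windows. Complete the coloring by Lemma \ref{lem:rand}. If all pairs are rainbow connected we are done, so suppose that $u$ and $v$ are not. Then
\begin{equation}\label{eq:star}
\mbox{no window $W$ has both $m(u,W)\ge\tau$ and $m(v,W)\ge\tau$.}
\end{equation}
For single vertices this is (C2).

\medskip\noindent{\bf Finding the chain.}
Let $D^\circ$ be the set of vertices common to all windows of $T$, so that $|D\setminus D^\circ|=O(1)$. By (\ref{eq:rich}), either $m(u,D^\circ)\ge d/8$ or $m(u,y)=\Omega(d)$ for some $y\in D$. The same holds for $v$, with a vertex $y'$. Every vertex of $T$ lies in a window of $T$. So by (\ref{eq:star}) the second alternative holds for both $u$ and $v$, and the path of $T$ from $y$ to $y'$ is long.

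For a path $Q=y_0\cdots y_\ell$ in $\mathcal Q$, put $\gamma(Q)=\tau^{\ell-K+5}\in[\tau^2,\tau^4]$. Since $\tau^4=o(d)$, some $Q\in\mathcal Q$ satisfies (C1) with $\gamma=\gamma(Q)$. Choose a shortest such $Q$. It had no shortcut when it was processed, as $Q'$ would contradict either this choice or (\ref{eq:star}).

Let $S$ be a spread set of $Q$. For $1\le i\le\ell-K+3$, the path $y_i\cdots y_\ell$ is in $\mathcal Q$, so $m(u,y_i)<\gamma/\tau$ by the choice of $Q$. The later vertices of $Q$ form a window $W$ containing $y_\ell$, so $m(u,W)<\tau$ by (\ref{eq:star}). Thus $m(u,S)\le3\gamma/\tau$, and likewise $m(v,S)\le3\gamma/\tau$.

Finally, suppose that a vertex $z$ lies in $N[x]$ for $j\ge2$ vertices $x\in S$. Since $Q$ had no shortcut, at least $j-1$ of the edges from $z$ to $S$ are precolored edges outside $Q$. This holds whether or not $z$ is on $Q$. There are only $O(1)$ such edges altogether, so $|N[S]|\ge(t-2)d-O(1)$. This proves (C3). \qed

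\subsection{Proof of Lemma \ref{lem:chain}}

Fix a chain, and let $\beta_j=\gamma/100^j$. For a value $\beta\in\{\beta_1,\ldots,\beta_4\}$ chosen below, define
$$A=\{w:|N[u]\setminus N[w]|\le50\beta\},\qquad B=\{w:|N[v]\setminus N[w]|\le50\beta\}.$$
Note that $\tau\le\beta=o(d)$. For $w\in A$ and every vertex $x$ we have $m(w,x)\ge m(u,x)-50\beta$. Any two vertices of $A$ have $d-o(d)$ common neighbors. The same statements hold for $B$ and $v$, and $A\cap B=\emptyset$ by (C2).

\begin{obs}\label{obs:count}
If $S$ is $\beta$-good, then at most $5\beta$ vertices lie outside $N[u]\cup N[v]\cup N[S]$, and every $w\notin A\cup B$ has $m(w,S)\ge39\beta$.
\end{obs}
\begin{proof}
By (C2) we have $m(u,v)<\tau$, so the union has at least $|N[u]|+|N[v]|+(t-2)d-4\beta$ vertices. Since $n\le td+1$, it misses at most $5\beta$ vertices, and $|N[u]|,|N[v]|\le d+5\beta$. By (C2) and symmetry we may assume that $m(w,v)<\tau$. Then $m(w,u)\ge d-m(w,S)-6\beta$. Therefore $50\beta<|N[u]\setminus N[w]|\le m(w,S)+11\beta$.
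\end{proof}

For $0\le j\le3$, let $p_j$ be the least distance between a vertex $x$ with $m(u,x)\ge\beta_j$ and a vertex $x'$ with $m(v,x')\ge\beta_j$. By (C1), $3t-5\ge p_0\ge p_1\ge p_2\ge p_3$.

\medskip\noindent{\bf Case 1: $p_3\le K-4$.}
Take $\beta=\beta_4$, and let $\Pi$ be a shortest path between two vertices $x,x'$ that attain $p_3$. Precolor $Q$ with distinct colors, and precolor the other edges of $\Pi$ so that $\Pi$ is rainbow. The windows are $\Pi$, the subpath $W_1$ formed by the first $K-4$ edges of $Q$, and the subpath $W_2$ formed by the last $K-4$.

Each $W_i$ contains a spread set of $Q$ and omits at most three vertices of $Q$. No vertex has more than three neighbors on $\Pi$. So by (C3) and Observations \ref{obs:reach} and \ref{obs:count}, every vertex outside $A\cup B$ reaches both $W_1$ and $W_2$. Every vertex of $A$ reaches $y_0\in W_1$ and $x\in\Pi$. Every vertex of $B$ reaches $y_\ell\in W_2$ and $x'\in\Pi$. Thus any two vertices reach subsets of a common window, and $rc(G)\le K$.

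\medskip\noindent{\bf Case 2: $p_3\ge K-3$.}
Now $p_0,\ldots,p_3$ all lie in $[3t-7,3t-5]$, so $p_j=p_{j+1}$ for some $j$. Call this value $p$ and take $\beta=\beta_{j+1}$. There is a shortest path $x_0\cdots x_p$ with $m(u,x_0)\ge100\beta$ and $m(v,x_p)\ge100\beta$. The equality $p=p_{j+1}$ gives
\begin{equation}\label{eq:dist}
\dist(A,B)\ge p,\qquad \dist(A,x_i)\ge i,\qquad \dist(B,x_{p-i})\ge i .
\end{equation}
It also gives $m(u,x_i)<\beta$ for $i\ge1$, while $m(u,x_i)=0$ for $i\ge3$ by (\ref{eq:dist}). The symmetric statements hold for $v$. So every spread set of $x_0\cdots x_p$ is $\beta$-good, and from now on spread sets refer to this path. For two spread sets $S,S'$, Observation \ref{obs:count} gives $|N[S]\setminus N[S']|\le7\beta$, and hence
\begin{equation}\label{eq:two}
|N[w]\cap N[S]\cap N[S']|\ge32\beta\quad\mbox{for all } w\notin A\cup B .
\end{equation}

\medskip\noindent{\bf Shortening the path.}
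Every $w\in A$ has $m(w,x_0)\ge50\beta$. Let $a$ be the largest integer such that every vertex of $A$ is within distance two of $\{x_a,\ldots,x_p\}$. Then $0\le a\le2$ by (\ref{eq:dist}), and some $u^*\in A$ has distance at least three from every $x_i$ with $i>a$. Define $b$ and $v^*\in B$ symmetrically, using $\{x_0,\ldots,x_{p-b}\}$. We claim that
\begin{equation}\label{eq:ab}
p-a-b\le K-4,
\end{equation}
except possibly when $t=3$, $e=0$, $K=5$, $p=2$ and $a=b=0$. We call a failure of (\ref{eq:ab}) with these values the {\em exceptional case}.

Suppose that $p-a-b\ge K-3=3t-7+e$. If $p\le2$, we have exactly the values just listed. So let $p\ge3$. Then $N[u^*]\cap N[v^*]=\emptyset$ by (\ref{eq:dist}). Since $p\le3t-5$, we have $a+b\le2-e$. Thus we may assume that $a=0$ if $e\ge1$, and also that $b=0$ if $e=2$.

The vertices $x_{a+1},\ldots,x_{p-b-1}$ number at least $3t-8+e$. They therefore contain a spread set $S$ that avoids $x_1$ if $e\ge1$, and also avoids $x_{p-1}$ if $e=2$. The closed neighborhoods of $u^*$, $v^*$ and the $t-2$ vertices of $S$ are pairwise disjoint. If $e\ge1$, none of them contains $x_0$. For $u^*$ this is because $\dist(u^*,x_1)\ge3$, and for $v^*$ it follows from (\ref{eq:dist}). Likewise, if $e=2$, none contains $x_p$. Hence $n\ge td+e$, a contradiction.

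Outside the exceptional case, choose integers $0\le g\le a$ and $0\le h\le b$ with $g+h=p-K+4$. This sum is positive, so by symmetry we may assume that $g\ge1$. In the exceptional case put $g=1$ and $h=0$. The path $C=x_g\cdots x_{p-h}$ has $K-4$ edges and contains a spread set. If $h\ge1$, then $p\ge3$ and $C$ contains two disjoint spread sets.

Let $U=A$ if $h=0$, and let $U=A\cup B$ if $h\ge1$. Outside the exceptional case, every vertex of $U$ is within distance two of $C$. Indeed, a vertex of $A$ is within distance two of some $x_i$ with $g\le i\le2$, and $2\le g+K-4=p-h$. The argument for $B$ is symmetric.

\medskip\noindent{\bf The coloring.}
Give $C$ the colors $5,\ldots,K$. Independently, color each leg of $C$ (an edge with exactly one end on $C$) uniformly from $\{1,2\}$, and each other edge uniformly from $\{1,\ldots,5\}$. Then make the following changes.
\begin{enumerate}
\item Let $w\in U$. If $\dist(w,C)=1$, put $z(w)=w$. If $\dist(w,C)=2$, let $z(w)$ be a neighbor of $w$ that has a leg. Mark one leg at each vertex of the form $z(w)$.
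\item If $h\ge1$, recolor the marked leg at $z(w)$ with $1$ for $w\in A$, and with $2$ for $w\in B$. There is no conflict, since $\dist(A,B)\ge3$.
\item If $w\in U$ and $\dist(w,C)=2$, recolor $wz(w)$ with $c+2$, where $c$ is the color of the marked leg at $z(w)$.
\item In the exceptional case, let $w\in A$ have $\dist(w,C)\ge3$. Both $N[w]$ and $N[v^*]$ are disjoint from $N[x_1]$, and $n<3d$, so they meet. By (\ref{eq:dist}), $w$ and $v^*$ have a common neighbor $z(w)\notin A$. Recolor $wz(w)$ with the least color different from that of $z(w)v^*$.
\end{enumerate}
In steps 3 and 4 we say that $w$ {\em owns} the edge $wz(w)$. Every owner lies in $U\setminus N[C]$ and owns just one edge. For $c\in\{1,2\}$, a {\em route of type $c$} is a rainbow path to $C$ with colors in $\{c,c+2\}$. Vertices with routes of different types are rainbow connected, and the vertices of $C$ have trivial routes of both types.

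We show that each of the following requirements fails with probability $\exp(-\Omega(\beta))$, so that by the Local Lemma all of them can be met.

\smallskip
(R1) {\em Each vertex $w\notin U\cup C$ has routes of both types.}
The vertex $w$ has $\Omega(\beta)$ neighbors $z\notin C$ with a leg that was not recolored. If $h=0$, no leg was recolored, and this follows from Observation \ref{obs:count}, or from $m(w,x_p)\ge50\beta$ when $w\in B$. If $h\ge1$, it follows from (\ref{eq:two}), because a vertex with two legs has an unmarked one. The edges $wz$ are not owned, so we have $\Omega(\beta)$ independently colored paths to $C$.

\smallskip
(R2) {\em Two vertices $w,w'\in U\setminus C$ that are both in $A$ or both in $B$ are joined by a rainbow path.}
They have $d-o(d)$ common neighbors $z\notin C$ other than $z(w)$ and $z(w')$. For each such $z$, at most one of $wz$ and $w'z$ is owned. So these paths are rainbow independently, each with probability $4/5$, once we condition on the colors of the legs and, in the exceptional case, of the edges at $v^*$.

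\smallskip
Every vertex of $U$ within distance two of $C$ has a route. If $h\ge1$, it can be taken of type $1$ for $A$ and of type $2$ for $B$. So (R1) and (R2) connect all pairs outside the exceptional case.

\medskip\noindent{\bf The exceptional case.}
Here $C=x_1x_2$ has color $5$, and $v^*\notin N[x_0]\cup N[x_1]$. The only leg at $x_0$ is $x_0x_1$. Let $c$ be its color, and let $c'=3-c$. We add three requirements, to which the same probability bound applies.

\smallskip
(R3) {\em Each vertex outside $A\cup B\cup C$ has routes of both types that end at $x_1$.}
This is proved like (R1), since $\{x_1\}$ is a spread set.

\smallskip
(R4) {\em For each $w\in A$ with $\dist(w,C)\ge3$ and each color $i$, there is a path $wyx_0$ colored $i,c+2$.}
The vertices $w$ and $x_0$ have at least $50\beta$ common neighbors $y$. For $y\ne z(w)$ the edge $wy$ is not owned, because $w\notin N[C]\cup N(v^*)$. The edge $yx_0$ is either uniformly colored or owned by $y$, and in the latter case its color is $c+2$.

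\smallskip
(R5) {\em Each $w'\in B\setminus C$ other than $v^*$ is joined to $v^*$ by a path of length two in any two prescribed colors.}
These two vertices have $d-o(d)$ common neighbors outside $C$. By (\ref{eq:dist}) none of them is in $A$, so no edge involved is owned.

\smallskip
It remains to connect a vertex $w\in A$ with $\dist(w,C)\ge3$ to the vertices outside $A\setminus C$. By (R4) there is a path $wyx_0x_1$ colored $5,c+2,c$. Together with the routes of type $c'$ from (R3), it connects $w$ to $x_1$ and to every vertex outside $A\cup B\cup C$. There is also a path $wyx_0x_1x_2$ colored $c'+2,c+2,c,5$. Finally, the rainbow path $wz(w)v^*$ extends to every vertex of $B\setminus C$ by (R5). \qed

\subsection{Proof of Lemma \ref{lem:two}}

Here $K\in\{3,4\}$ and $n=2d+K-3$. Apply Lemma \ref{lem:rand} with all $K$ colors and no precolored edges, and suppose that $u$ and $v$ are not rainbow connected. Then $m(z,v)<\tau$ for every $z\in N[u]$, and $m(z,u)<\tau$ for every $z\in N[v]$. If $K=4$, then moreover no vertex $z$ has both $m(z,u)\ge\tau$ and $m(z,v)\ge\tau$.

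In particular, $N[u]\cup N[v]$ misses at most $\tau+1$ vertices. A vertex of $N[u]\cap N[v]$ would have degree at most $3\tau+1$, so $N[u]$ and $N[v]$ are disjoint. At most one vertex is left over, and only if $K=4$. We add it to the side in which it has more neighbors. This gives a partition $V=A\cup B$ with $|A|=d$ and $|B|=d+K-3$, in which every vertex has at most $\tau+1$ neighbors on the other side.

Now color $G$ afresh. Fix an edge $xy$ with $x\in A$ and $y\in B$. Give color $2$ to all edges between $A$ and $B$, and color $1$ to the edges from $x$ into $A$. If $K=3$, give color $3$ to the edges from $y$ into $B$. Color all other edges at random. Two vertices on the same side have $d-o(d)$ common neighbors there. So with high probability any two of them are joined by a rainbow path with colors in $\{1,3\}$, and if $K=4$, any two vertices of $B$ are also joined by one with colors in $\{3,4\}$.

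Let $w\in A$ and $w'\in B$. If either has a neighbor on the other side, we combine that edge with a path in the colors $1$ and $3$. Otherwise $w$ is adjacent to $x$, because $|A|=d$, and the path $wxy$ is colored $1,2$. If $K=4$, we continue to $w'$ in the colors $3$ and $4$. If $K=3$, then $|B|=d$, so $yw'$ is an edge, and it has color $3$. \qed

\section{Concluding remarks and open problems}\label{sec:concl}

\begin{itemize}
\item We have not proved the formula of Theorem \ref{thm:exact} for $\delta<\delta_0$, and we have not computed $\delta_0$. For these degrees Theorem \ref{thm:all} determines the maximum only to within $2$ in general. Does the formula hold for all $\delta\ge2$ and $n\ge2\delta+2$?

\item For $n\le2\delta+1$ the diameter is at most $2$, and $rc(G)\le3$ for large $n$ by \cite{CFMY}. It is open whether $\delta\ge n/2$ implies $rc(G)\le2$. See \cite{BBF} for recent progress.

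\item The {\em rainbow diameter} $rd(G)$, also called the strong rainbow connection number, is the least number of colors needed to join every pair by a rainbow shortest path. It was conjectured in \cite{CFMY} that $rd(G)$ is bounded for connected graphs with minimum degree at least $\epsilon n$. This is false for every $\epsilon<1/2$, by a use of Kneser graphs similar to Hajnal's (see \cite{ES}).

Split a clique into $2m+k$ groups of size $s$. For every set $I$ of $m$ groups, add a vertex $y_I$ adjacent to these groups. Then add a vertex $z$ adjacent to all others. If $I\cap J=\emptyset$, the only shortest path from $y_I$ to $y_J$ passes through $z$. So the colors of the edges $zy_I$ must properly color the Kneser graph of $m$-subsets of a $(2m+k)$-set. Its chromatic number is $k+2$ by Lov\'asz's theorem \cite{Lo78}, so $rd(G)\ge k+2$. As $s\to\infty$, the ratio $\delta/n$ tends to $m/(2m+k)$, which exceeds $\epsilon$ when $m$ is large.
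\end{itemize}

\end{document}
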